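# A short proof that the selective multiscale bootstrap $p$-value is second-order accurate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terada and Shimodaira (2017) computed a selective $p$-value for a region in the multivariate normal model from bootstrap probabilities at several scales. They showed that its selective rejection probability errs by $O(n^{-1})$ when the hypothesis region and the selective region have smooth, nearly parallel boundaries. We give a short proof of this theorem. Given the coordinates along the boundary, the test is the one-dimensional truncated normal test, applied to a statistic whose mean is slightly offset. The offset averages to zero, so the mean value theorem bounds the bias by second-order terms. No projection, change of coordinates or equation for the rejection surface is needed. All remainders are bounded explicitly, and the error is uniform in the significance level. The argument also applies to nearly flat nonsmooth surfaces.

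## 1. Introduction

Hypotheses are often chosen by looking at the data that will be used to test them. A cluster, for example, is usually tested only because it appears in the observed dendrogram. An ordinary $p$-value ignores this choice and can reject too often.

*Selective inference* removes the effect of the choice by conditioning on the selection event (Fithian, Sun and Taylor, 2014). For a linear hypothesis and a polyhedral selection event, Lee et al. (2016) obtained an exact test. They condition also on the component of the data orthogonal to the test statistic, which leaves a truncated normal distribution.

In clustering and phylogenetics, the hypothesis is a region whose shape is unknown and generally curved. This is the *problem of regions* of Efron and Tibshirani (1998). The *multiscale bootstrap* (Shimodaira, 2002, 2004, 2008) corrects for the curvature by resampling at several scales. Terada and Shimodaira (2017), cited below as TS, extended it to selective inference. Their main result, Theorem 4.3 of TS, states that the resulting $p$-value is second-order accurate. It is restated in Terada and Shimodaira (2023), explained intuitively for complementary regions in Shimodaira and Terada (2019), and applied in Lim et al. (2020). We know of no other proof for a general selective region.

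The proof in TS is geometric and has four stages:

1. A change of coordinates is derived for surfaces shifted along their normals (Lemma C.1).
2. Bootstrap probabilities are expressed by signed distance and mean curvature (Lemma 4.1).
3. An unbiased rejection surface is found by matching Taylor coefficients (Theorem 4.2).
4. The level surface of the $p$-value is computed and compared with that solution.

Their theory of nearly flat surfaces avoids the first stage, but again solves for a rejection surface and compares. In both theories, remainders are dropped inside probabilities without tracking their dependence on the observation.

In this paper, we bound the bias directly. The scaling law of bootstrap probabilities is used in the original coordinates, and the rest of the argument is one elementary inequality, Lemma 3.1. The rejection surface comes out afterwards in closed form. No result of TS is assumed.

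Several ingredients are borrowed. Conditioning on the orthogonal component is the device of Lee et al. (2016). The reduction to a one-dimensional problem appears informally in Section 2.4 of TS for complementary regions, where the threshold is constant. Expanding around an averaged surface, so that the linear term has mean zero, is due to Shimodaira (2008) and is used in Lemma 5.1 of TS. Discarding a small remainder inside a probability is the familiar delta method for asymptotic expansions (Hall, 1992). Our contribution is to keep the threshold random and to expand the *conditional bias*, whose leading term vanishes at every threshold.

Section 2 describes the problem and the $p$-value. Section 3 proves the inequality, and Section 4 proves the theorem. Section 5 treats nonsmooth surfaces. The Supplementary Material contains the calculation for the rejection surface, which the main proof does not use.

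## 2. The selective $p$-value of multiscale bootstrap

### 2.1. Problem setting

We observe $y=(u,v)\in\mathbb R^m\times\mathbb R$ from the model
$$
Y=(U,V)\sim N_{m+1}(\mu,I_{m+1}).
$$
For a measurable function $g:\mathbb R^m\to\mathbb R$, write $\mathcal R(g)=\{(u,v)\mid v\le -g(u)\}$. The *hypothesis region* is $H=\mathcal R(h)$ and the *selective region* is $S=\mathcal R(s)^c$. The hypothesis $\mu\in H$ is tested only when $y\in S$. A rejection region $R$ of level $\alpha\in(0,1)$ is second-order accurate if
$$
\frac{P(Y\in R\mid\mu)}{P(Y\in S\mid\mu)}=\alpha+O(n^{-1})
\quad\text{for }\mu=(\theta,-h(\theta)),\ \theta\in\mathbb R^m. \tag{1}
$$
The functions $h$ and $s$ depend on the sample size $n$ as described in Section 4.1. As in TS, the asymptotics are local, so $\theta=O(1)$.

### 2.2. Definition of the $p$-value

Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail probability. For a region $B$ and a scale $\sigma>0$, the bootstrap probability and the normalized bootstrap $z$-value are
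$$
\alpha_{\sigma^2}(B|y)=P(Y^*\in B),\qquad
\psi_{\sigma^2}(B|y)=\sigma\bar\Phi^{-1}(\alpha_{\sigma^2}(B|y)),
$$
where $Y^*\sim N_{m+1}(y,\sigma^2I_{m+1})$. Note that $\psi_{\sigma^2}(B^c|y)=-\psi_{\sigma^2}(B|y)$.

Fix distinct scales $\sigma_1,\dots,\sigma_J>0$ with $J\ge2$, and regress the $z$-values linearly on $\sigma^2$. Let $z_H$ be the fitted value for $H$ at $\sigma^2=-1$, and $z_S$ the fitted value for $S$ at $\sigma^2=0$. Least squares reproduces straight lines, so
$$
z_H=\sum_j a_j\psi_{\sigma_j^2}(H|y),\qquad z_S=\sum_j b_j\psi_{\sigma_j^2}(S|y),
$$
with
$$
\sum_j a_j=\sum_j b_j=1,\qquad \sum_j a_j\sigma_j^2=-1,\qquad \sum_j b_j\sigma_j^2=0. \tag{2}
$$
We use only (2) and the boundedness of the coefficients. The selective $p$-value of TS is
$$
p_{\mathrm{SI}}(H|S,y)=\frac{\bar\Phi(z_H)}{\bar\Phi(z_H+z_S)}. \tag{3}
$$

### 2.3. Preview of the proof

Let $\gamma$ be half the Laplacian of $h$ at the origin. Apart from terms of order $n^{-1}$, we will find that
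$$
z_H=v+h(u)-\gamma,\qquad z_H+z_S=h(u)-s(u)-\gamma .
$$
The second expression does not involve $v$. Given $U$, it is therefore a fixed threshold, and $Y\in S$ says that $z_H$ exceeds it. The $p$-value (3) would be exact if $z_H$ had conditional mean zero. Its conditional mean is actually $h(U)-h(\theta)-\gamma$, which is small and averages to zero over $U$. The next section shows that this is enough.

## 3. The file drawer problem with a random threshold

In the *file drawer problem* (Rosenthal, 1979; Fithian, Sun and Taylor, 2014), a normal statistic $z$ is reported only when $z>c$, and its selective $p$-value is $\bar\Phi(z)/\bar\Phi(c)$. Define the critical value $q(c)=\bar\Phi^{-1}(\alpha\bar\Phi(c))$. Then
$$
\frac{\bar\Phi(z)}{\bar\Phi(c)}<\alpha\iff z>q(c),\qquad q(c)>c,\qquad 0<q'(c)<1. \tag{4}
$$
For the last claim, put $M(c)=\bar\Phi(c)/\phi(c)=\int_0^\infty e^{-ct-t^2/2}\,dt$, which is strictly decreasing. Then $q'(c)=\alpha\phi(c)/\phi(q(c))=M(q(c))/M(c)\in(0,1)$.

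**Lemma 3.1.** *Let $W\sim N(0,1)$ be independent of a pair $(C,D)$ with finite second moments, and let $Z=W+D$. For any $0<\alpha<1$ and any constant $c_0$,*
$$
\bigl|P(Z>q(C))-\alpha P(Z>C)\bigr|\le \tfrac12|ED|+\tfrac12E\bigl[\,|D|\,(|D|+|C-c_0|)\bigr].
$$

*Proof.* Conditioning on $(C,D)$ shows that the difference on the left is $EG(C,D)$, where
$$
G(c,d)=\bar\Phi(q(c)-d)-\alpha\bar\Phi(c-d).
$$
By the definition of $q$, we have $G(c,0)=0$ for every $c$. The derivative of $G$ in $d$ is
$$
\dot G(c,d)=\phi(q(c)-d)-\alpha\phi(c-d).
$$
Since $0<\phi<1/2$, $|\phi'|<1/4$ and $0<q'<1$, the function $\dot G$ is bounded by $1/2$ and is $1/2$-Lipschitz in each argument. The mean value theorem gives $G(C,D)=D\,\dot G(C,tD)$ for some $t\in[0,1]$. Hence
$$
|G(C,D)-D\,\dot G(c_0,0)|\le\tfrac12|D|\,(|D|+|C-c_0|).
$$
Taking expectations completes the proof. ∎

## 4. Large sample theory for smooth surfaces

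### 4.1. Nearly parallel surfaces

Write $\ell=\log n$ and $\langle x\rangle=1+\|x\|$, and assume throughout that $n$ is sufficiently large. The letters $K$ and $k$ denote positive constants that may increase from line to line. They do not depend on $n$, $y$ or $\alpha$, and they are uniform for $\theta$ in a bounded set. Repeated indices on Taylor coefficients are summed over $1,\dots,m$.

We say that $g$ belongs to the class $\mathcal T$ of *nearly parallel surfaces* if there is a quadratic polynomial
$$
\bar g(u)=g_0+g_iu_i+g_{ij}u_iu_j,\qquad g_0=O(1),\quad g_i,\,g_{ij}=O(n^{-1/2}),
$$
such that
$$
|g(u)-\bar g(u)|\le Kn^{-1}\langle u\rangle^k\quad\text{for }\|u\|\le\ell^3. \tag{5}
$$
The orders of the coefficients are those assumed in TS. There, a smooth surface is magnified by $\sqrt n$, so its third derivatives are $O(n^{-1})$ and Taylor's theorem gives (5) with $k=3$. We need no other smoothness. For $N\sim N_m(0,I_m)$ and all $u$,
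$$
|\bar g(u)-g_0|\le Kn^{-1/2}\langle u\rangle^2,\qquad E\,\bar g(u+\sigma N)=\bar g(u)+\sigma^2g_{ii}. \tag{6}
$$

For two functions of $y$, we write $f_1\doteq f_2$ if
$$
|f_1(y)-f_2(y)|\le Kn^{-1}\langle y\rangle^k\quad\text{for }\|y\|\le\ell .
$$
The next lemma says that such remainders may be dropped inside probabilities.

**Lemma 4.1.** *Let $f$ and $a$ be measurable with $f(y)\doteq v+a(u)$, and let $\mu$ be bounded. Then the events $\{f(Y)>0\}$ and $\{V+a(U)>0\}$ differ by a set of probability $O(n^{-1})$. The bound does not otherwise depend on $a$.*

*Proof.* We have $P(\|Y\|>\ell)=O(n^{-1})$. For $\|y\|\le\ell$, the events can differ only where $|v+a(u)|\le Kn^{-1}\langle y\rangle^k$. By Fubini's theorem, the part of this set with $j\le\langle y\rangle<j+1$ has volume at most $(2j)^m\cdot2Kn^{-1}(j+1)^k$. The density of $Y$ on that part is at most $Ke^{-j^2/4}$. Summing over $j\ge1$ gives $O(n^{-1})$. ∎

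### 4.2. The scaling law

The following form of the scaling law of Shimodaira (2008) includes a bound on the remainder.

**Lemma 4.2.** *For $g\in\mathcal T$ and fixed $\sigma>0$,*
$$
\psi_{\sigma^2}(\mathcal R(g)|y)\doteq v+\bar g(u)+\sigma^2g_{ii}.
$$

*Proof.* Let $\|y\|\le\ell$ and $U^*=u+\sigma N$. Integrating out the last coordinate of $Y^*$ gives $\alpha_{\sigma^2}(\mathcal R(g)|y)=E\bar\Phi(x+\xi+\zeta)$, where
$$
x=\frac{v+E\bar g(U^*)}{\sigma},\qquad
\xi=\frac{\bar g(U^*)-E\bar g(U^*)}{\sigma},\qquad
\zeta=\frac{g(U^*)-\bar g(U^*)}{\sigma}.
$$
By (6), it suffices to prove $\bar\Phi^{-1}(\alpha_{\sigma^2})\doteq x$. Put $w=\langle y\rangle\langle N\rangle$. Again by (6), $|x|\le K\langle y\rangle$ and $|\xi|\le Kn^{-1/2}w^2$. In particular $|x|\le K\ell$, so
$$
K^{-1}\le \phi(x+t)/\phi(x)\le K\quad\text{for }|t|\le1/\ell. \tag{7}
$$

On the event $A=\{\|N\|\le\ell^2\}$, condition (5) gives $|\zeta|\le Kn^{-1}w^k$, and hence $|\xi+\zeta|\le1/\ell$. Taylor's theorem and (7) then give, on $A$,
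$$
\bigl|\bar\Phi(x+\xi+\zeta)-\bar\Phi(x)+\phi(x)\xi\bigr|
\le\phi(x)\bigl\{|\zeta|+K\langle y\rangle(\xi+\zeta)^2\bigr\}
\le Kn^{-1}w^k\phi(x).
$$
Off $A$, the left side is at most $1+|\xi|$. By the Cauchy–Schwarz inequality, this part contributes at most $KP(A^c)^{1/2}\le Ke^{-\ell^4/8}\le n^{-1}\phi(x)$ to its expectation. Since $E\xi=0$, we obtain
$$
|\alpha_{\sigma^2}(\mathcal R(g)|y)-\bar\Phi(x)|\le Kn^{-1}\langle y\rangle^k\phi(x).
$$
By (7), $\bar\Phi$ decreases at rate at least $\phi(x)/K$ on $[x-1/\ell,\,x+1/\ell]$. Because $n^{-1}\langle y\rangle^k=o(1/\ell)$, it follows that $|\bar\Phi^{-1}(\alpha_{\sigma^2})-x|\le Kn^{-1}\langle y\rangle^k$. ∎

### 4.3. Second-order accuracy of the selective $p$-value

We can now prove Theorem 4.3 of TS.

**Theorem 4.3.** *Let $H=\mathcal R(h)$ and $S=\mathcal R(s)^c$ with $h,s\in\mathcal T$, and let $R=\{y\mid p_{\mathrm{SI}}(H|S,y)<\alpha\}$. For $\mu=(\theta,-h(\theta))$,*
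$$
\frac{P(Y\in R\mid\mu)}{P(Y\in S\mid\mu)}=\alpha+O(n^{-1}),\qquad
P(Y\in R\mid Y\in S,\mu)=\alpha+O(n^{-1}),
$$
*uniformly in $\alpha\in(0,1)$ and in $\theta$ on any bounded set.*

*Proof.* Lemma 4.2 and (2) give
$$
z_H\doteq v+\bar h(u)-h_{ii},\qquad z_H+z_S\doteq\bar h(u)-\bar s(u)-h_{ii}.
$$
Let $Z$ and $C$ be the two right-hand sides evaluated at $Y$. Then $C$ depends only on $U$, and $Z-C=V+\bar s(U)$.

By (4), $R=\{z_H-q(z_H+z_S)>0\}$ and $q$ is 1-Lipschitz. Also $S=\{v+s(u)>0\}$ and $s\doteq\bar s$. Lemma 4.1 therefore shows that, up to sets of probability $O(n^{-1})$,
$$
\{Y\in R\}=\{Z>q(C)\},\qquad \{Y\in S\}=\{Z>C\}. \tag{8}
$$

Write $Z=W+D$ with
$$
W=V+h(\theta),\qquad D=\bar h(U)-h_{ii}-h(\theta).
$$
Here $W\sim N(0,1)$ is independent of $U$, and hence of $(C,D)$. By (5) and (6), with $c_0=h_0-s_0$,
$$
ED=\bar h(\theta)-h(\theta)=O(n^{-1}),\qquad |D|+|C-c_0|\le Kn^{-1/2}\langle U\rangle^2 .
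$$
Lemma 3.1 gives $P(Z>q(C))=\alpha P(Z>C)+O(n^{-1})$.

Finally, $P(Z>C)=E\bar\Phi(C-D)=\bar\Phi(c_0)+O(n^{-1/2})$ is bounded away from zero. Dividing by it and using (8) proves the first claim. The second follows because $\{Z>q(C)\}\subset\{Z>C\}$. ∎

The event $\{Z>q(C)\}$ describes the rejection surface explicitly, so Theorem 4.2 of TS becomes a corollary.

**Corollary 4.4.** *Fix $0<\alpha<1$. In the setting of Theorem 4.3, define*
$$
r(u)=\bar h(u)-h_{ii}-q\bigl(\bar h(u)-\bar s(u)-h_{ii}\bigr).
$$
*Then $\mathcal R(r)^c$ satisfies (1) and differs from $R$ by a set of probability $O(n^{-1})$. Moreover, $r(u)<s(u)$ for $\|u\|\le\ell^3$, and $r\in\mathcal T$ with coefficients*
$$
r_0=h_0-h_{ii}-q(h_0-s_0-h_{ii}),\qquad r_i=h_i-\kappa(h_i-s_i),\qquad r_{ij}=h_{ij}-\kappa(h_{ij}-s_{ij}),
$$
*where $\kappa=\alpha\phi(h_0-s_0)/\phi(q(h_0-s_0))$. In particular, $\bar\Phi(h_0-r_0-h_{ii})/\bar\Phi(h_0-s_0-h_{ii})=\alpha$.*

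*Proof.* See the Supplementary Material. ∎

## 5. Nonsmooth boundary surfaces

Lemma 3.1 involves no smoothness of the surfaces, so it also applies to the *nearly flat surfaces* of Shimodaira (2008). In that theory, a height parameter $\lambda\to0$ takes the place of $n^{-1/2}$. We read $\doteq$ and Lemma 4.1 with $n=\lambda^{-2}$.

Theorem 5.3 of TS makes two assumptions. The first is that $h$ is the Gaussian average of a nearly flat function $g$, which they write as $E_{-1}h$. The second is that the $z$-values can be extrapolated to $\sigma^2=-1$ and $\sigma^2=0$. We state the second as (9), which is the form used in their proof with the remainder made explicit.

**Theorem 5.1.** *Let $g$ and $s$ be measurable with $\sup|g|+\sup|s|=O(\lambda)$, let $h(u)=Eg(u+N)$, and fix $v_s\in\mathbb R$. Put $H=\mathcal R(h)$ and $S=\mathcal R(s-v_s)^c$. Suppose that the extrapolated $z$-values in (3) are measurable and satisfy*
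$$
z_H\doteq v+g(u),\qquad z_S\doteq v_s-v-s(u). \tag{9}
$$
*Then both conclusions of Theorem 4.3 hold with error $O(\lambda^2)$.*

*Proof.* Take $Z=V+g(U)$ and $C=v_s+g(U)-s(U)$. As before, (4), (9) and Lemma 4.1 give (8). We have $Z=W+D$ with $W=V+h(\theta)$ and $D=g(U)-h(\theta)$. Now $ED=0$ and $|D|+|C-v_s|=O(\lambda)$. Apply Lemma 3.1 with $c_0=v_s$, and divide by $P(Z>C)=\bar\Phi(v_s)+O(\lambda)$. The conditional statement again follows from $q(C)>C$. ∎

## 6. Concluding remarks

The proof explains why the two regions are extrapolated to different scales. Extrapolating $H$ to $\sigma^2=-1$ cancels the average over $U$, whose variance is one, and so centers the offset $D$. Extrapolating $S$ to $\sigma^2=0$ recovers the actual boundary of $S$, and so makes $C$ the correct threshold. The curvature of $\partial S$ needs no correction because the file drawer test is exact at every threshold.

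As in the theory of TS, we have assumed the exact normal model and ignored Monte Carlo error in the bootstrap probabilities. We have not revisited their separate results on the iterated bootstrap and on truncated Taylor extrapolation (their Theorems 4.5 and 5.4).

## References

- Efron, B. and Tibshirani, R. (1998). The problem of regions. *Ann. Statist.* **26**, 1687–1718.
- Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.
- Hall, P. (1992). *The Bootstrap and Edgeworth Expansion.* Springer, New York.
- Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. E. (2016). Exact post-selection inference, with application to the lasso. *Ann. Statist.* **44**, 907–927.
- Lim, J. N., Yamada, M., Jitkrittum, W., Terada, Y., Matsui, S. and Shimodaira, H. (2020). More powerful selective kernel tests for feature selection. *AISTATS 2020.* arXiv:1910.06134.
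- Rosenthal, R. (1979). The file drawer problem and tolerance for null results. *Psychol. Bull.* **86**, 638–641.
- Shimodaira, H. (2002). An approximately unbiased test of phylogenetic tree selection. *Syst. Biol.* **51**, 492–508.
- Shimodaira, H. (2004). Approximately unbiased tests of regions using multistep-multiscale bootstrap resampling. *Ann. Statist.* **32**, 2616–2641.
- Shimodaira, H. (2008). Testing regions with nonsmooth boundaries via multiscale bootstrap. *J. Statist. Plann. Inference* **138**, 1227–1241.
- Shimodaira, H. and Terada, Y. (2019). Selective inference for testing trees and edges in phylogenetics. arXiv:1902.04964.
- Terada, Y. and Shimodaira, H. (2017). Selective inference for the problem of regions via multiscale bootstrap. arXiv:1711.00949.
- Terada, Y. and Shimodaira, H. (2023). Selective inference after feature selection via multiscale bootstrap. *Ann. Inst. Statist. Math.* **75**, 99–125. arXiv:1905.10573.

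## Supplementary Material

### Proof of Corollary 4.4

Constants here may depend on $\alpha$. By the definition of $r$, we have $\{Y\in\mathcal R(r)^c\}=\{Z>q(C)\}$. The first two assertions were therefore shown in the proof of Theorem 4.3.

Put $c(u)=\bar h(u)-\bar s(u)-h_{ii}$. By (6), $|c(u)-c(0)|\le Kn^{-1/2}\langle u\rangle^2$. Thus, for $\|u\|\le\ell^3$, the value $c(u)$ stays in a fixed compact interval. On this interval $q''$ is bounded, and $q(c)-c$ is bounded below by a positive constant. Since $\bar s(u)-r(u)=q(c(u))-c(u)$, condition (5) for $s$ gives $r(u)<s(u)$.

We also have $q'(c(0))=q'(h_0-s_0)+O(n^{-1/2})=\kappa+O(n^{-1/2})$. Taylor's theorem then yields
$$
q(c(u))=q(c(0))+\kappa\{c(u)-c(0)\}+O(n^{-1}\langle u\rangle^4)\quad\text{for }\|u\|\le\ell^3 .
$$
Substituting this into $r$ gives (5) with the stated coefficients. The last identity is $h_0-r_0-h_{ii}=q(h_0-s_0-h_{ii})$, rewritten using the definition of $q$. ∎
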